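# Exact bounds on the dispersion, weight and doping dependence of the valence-band top in the t-J and Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The top of the valence band of the square-lattice t-J model is studied by rigorous methods, uniformly in the lattice size. At hole density $\delta$ its bandwidth is at most of order $J+\delta t$, provided neighboring spins remain antiferromagnetically correlated. This holds at every coupling, and also for the Hubbard model. For $J/t\to0$ the position of the band top at half-filling is determined, including the exact coefficient of $\sqrt{Jt}$, and two holes are proved to bind. The photoemission weight near the top is at most of order $\exp(-c\sqrt{t/J})$, which excludes every power law for the quasiparticle residue. In the same regime the band is not rigid: an arbitrarily small density of holes places the Fermi level inside the gap of the undoped system, many bandwidths away from the band.

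---

Photoemission (PES) experiments on the insulator Sr₂CuO₂Cl₂ find a highest occupied band whose width is set by the exchange $J$ rather than by the hopping $t$ [1]. The fate of this band upon doping depends on the compound. In some cuprates the Fermi level moves into it, while in La₂₋ₓSrₓCuO₄ new states appear inside the gap [2]. Cold-atom experiments have also imaged the ferromagnetic clouds that carriers can create at strong coupling [3]. These observations call for controlled statements about the spectral function $A(\mathbf p,\omega)$ of one-band models.

Moreo, Haas, Sandvik and Dagotto [4] studied it numerically on clusters of 16 to 64 sites. They found a quasiparticle peak with bandwidth of order $J$ at the top of the valence band, and a broad feature at energies of order $t$. This structure survived doping while antiferromagnetic (AF) correlations were strong, in support of a rigid-band description [5]. Later calculations confirmed the peak at intermediate $J/t$ [6]. Its residue $Z$ is usually described by a power of $J/t$ [7], although it has also been argued to vanish [8]. All of this evidence is numerical or approximate. Recent rigorous work establishes Néel order at half-filling [9,10], but does not treat holes.

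A different picture has been proposed for very small $J/t$, where a hole is thought to sit in a bubble of Nagaoka ferromagnet [11,12]. Trial states and numerical studies then suggest pairing and phase separation [13,14], and very thin band tails have been argued for at $J=0$ [15]. However, a trial state only bounds an energy from above. To decide whether holes bind, or whether the band is rigid, one needs a *lower* bound on the one-hole energy, which to our knowledge has been missing.

This paper proves four results, labeled (I)–(IV), on the width, position, weight and doping dependence of the band top. Result (I) extends the bandwidth scale of Ref. [4], as an upper bound, to all sizes and couplings. Result (II) supplies the missing lower bound. Results (III) and (IV) show that neither a sizable peak at the top nor a rigid band survives at strong coupling. No numerical input enters the proofs.

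The lattice is an $L\times L$ torus with $L\ge4$ even, $N=L^2$ sites and $n=\delta N$ holes. With double occupancy projected out, the t-J Hamiltonian is

$$H=T-J\sum_b s_b,\qquad T=\sum_bT_b=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.}).$$

Here $t,J>0$, $b$ runs over bonds, $h_x$ projects on a hole at $x$, and $s_{xy}=\frac14(1-h_x)(1-h_y)-\mathbf S_x\cdot\mathbf S_y$ projects on a singlet. The Hubbard model is $T+U\mathcal D$ without the projection, where $\mathcal D$ counts doubly occupied sites and $J\equiv4t^2/U$. The t-J model is meant unless stated otherwise. The lowest $n$-hole energy is $E_n$, or $E_n(\mathbf p)$ at total momentum $\mathbf p$. Positive constants $c,C$ may change from line to line, but do not depend on size, coupling, density or momentum.

We will often use the decomposition

$$H-E_0+4tn=K+V,\qquad K=\sum_bK_b,\qquad V=-J\sum_bs_b-E_0, \tag{1}$$

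with $K_{xy}=T_{xy}+t(h_x+h_y)$. Each $K_b\ge0$, because $T_b$ has norm $t$ and acts only on a bond with one hole. Also $V\ge0$, because holes merely delete nonpositive terms from the Heisenberg Hamiltonian.

Let $\beta=-\lim E_0/JN$, which is numerically $1.169$ [16]. Cover the lattice by dimers in the state $\cos\alpha|{\uparrow\downarrow}\rangle-\sin\alpha|{\downarrow\uparrow}\rangle$, with the first site even and $\sin2\alpha=1/3$. This gives $\langle s_b\rangle=2/3$ on the dimers and $17/36$ on the other bonds, so that $-E_0/JN\ge25/24$.

We begin with the bandwidth.

**(I)** *In either model, let $\psi$ be an $n$-hole ground state of definite momentum. Let $\kappa$ be the smaller of the two correlations $-\langle\mathbf S_x\cdot\mathbf S_{x+e_i}\rangle$, $i=1,2$. If $\kappa>0$, then*

$$W_n\equiv\max_{\mathbf p}E_n(\mathbf p)-E_n\le C\,\frac{J+\delta t}{\kappa^2}. \tag{2}$$

The proof combines Feynman's single-mode states with an uncertainty relation [17]. Fix $\mathbf q\ne0$, and label the lattice axes so that $\varrho=|1-e^{iq_1}|\ge|1-e^{iq_2}|$. Define

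$$F=\varrho^{-1}\sum_xe^{i\mathbf q\cdot x}S^z_x,\qquad Y=\sum_xe^{i\mathbf q\cdot x}(\mathbf S_x\times\mathbf S_{x+e_1})^z .$$

Up to a phase, $[F^\dagger,Y]$ equals $\sum_x(\mathbf S_x\cdot\mathbf S_{x+e_1}-S^z_xS^z_{x+e_1})$. For at least one of three orthogonal choices of the $z$ axis we therefore have $|\langle[F^\dagger,Y]\rangle|\ge2\kappa N/3$.

For $O=F$ or $Y$, positivity of $H-E_n$ gives

$$\langle O^\dagger(H-E_n)O\rangle\le\langle[O^\dagger,[H,O]]\rangle\le D\equiv CN(J+\delta t). \tag{3}$$

To verify the second inequality, note that each bond term commutes with the total spin of its bond. Only phase differences then enter for $O=F$, and these cancel $\varrho^{-1}$. In the t-J model each exchange term contributes at most $CJ$. Spin operators do not move charge, so a hopping term contributes at most $Ct$ times the probability of a hole on its bond.

In the Hubbard model $\mathcal D$ commutes with $O$. Put $\rho_2=\langle\mathcal D\rangle/N$. Hops that conserve $\mathcal D$ contribute at most $CtN(\delta+\rho_2)$, and by the Schwarz inequality the others contribute at most $CtN\sqrt{\rho_2}$. The same estimates apply to $\langle T\rangle$. Since $E_n\le0$, they give $U\rho_2\le Ct(\delta+\sqrt{\rho_2})$. Hence $\sqrt{\rho_2}\le C(t/U+\delta)$, and Eq. (3) follows again.

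The states $F\psi$ and $Y\psi$ share a momentum $\mathbf p$, which takes every value other than that of $\psi$ as $\mathbf q$ varies. If $\Delta=E_n(\mathbf p)-E_n>0$, their squared norms are at most $D/\Delta$. Moreover $\|F^\dagger\psi\|=\|F\psi\|$, and $\|Y^\dagger\psi\|^2\le\|Y\psi\|^2+CN$ because $[Y,Y^\dagger]$ is a sum of local terms. Therefore

$$\tfrac23\kappa N\le\|F\psi\|\left(\|Y\psi\|+\|Y^\dagger\psi\|\right)\le 2D/\Delta+C\sqrt{ND/\Delta}.$$

Since $\kappa\le3/4$, this forces $D/N\Delta\ge c\kappa^2$, which is Eq. (2).

In the t-J model the hypothesis on $\kappa$ can be checked. Two adjacent bonds obey $s_b+s_{b'}\le3/2$, so the mean of $s_b$ along either direction is at most $3/4$. It follows that

$$\kappa\ge N^{-1}\sum_b\langle s_b\rangle-1\ge\frac1{24}-\frac{\langle V\rangle}{JN}. \tag{4}$$

Static holes give $E_n\le E_0+4Jn$, and so $\langle V\rangle\le4(t+J)n$. Thus $\limsup_{L\to\infty}W_1\le CJ$, with one constant for all $J/t$.

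We turn to the position of this narrow band. Let $\epsilon_0=\sqrt{\pi\beta Jt}$, and let $j_0\simeq2.405$ and $j_1\simeq3.832$ be the first positive zeros of the Bessel functions of order 0 and 1.

**(II)** *As $J/t\to0$, uniformly in $\mathbf p$ and in $L\ge(t/J)^{3/10}$,*

$$E_1(\mathbf p)-E_0=-4t+[2j_0+o(1)]\,\epsilon_0, \tag{5}$$

$$2E_1-E_0-E_2\ge\left[4j_0-2\sqrt{j_0^2+j_1^2}-o(1)\right]\epsilon_0 . \tag{6}$$

The last bracket tends to $0.57$, so two holes bind. The value in Eq. (5) is that of the bubble ansatz [12], and a shared bubble was proposed in Ref. [14]. What must be shown is that no one-hole state does better, however the hole is entangled with the spins.

Put $R=(t/J)^{1/4}$, so that $t/R^2=JR^2$ is of order $\epsilon_0$. Choose integers $\ell\sim R^{9/20}$ and $M\sim R^{11/10}$, with $M$ a multiple of $\ell$. Note that $M\ll L$.

Let $E(X)$ be the lowest exchange energy of the bonds inside a fully occupied set $X$. Holes can only raise it. Tiling a large torus by $\ell\times\ell$ squares $B$ and using $0\le s_b\le1$ gives

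$$-\beta J\ell^2\le E(B)\le-\beta J\ell^2+2J\ell .$$

Cutting the bonds around each square in the same way shows that, for any union $X$ of disjoint squares,

$$\big|E(X^c)-E_0-\beta J|X|\big|\le4J|X|/\ell, \tag{7}$$

where $|X|$ is the number of sites.

For the upper bounds, cover a disk of radius $r\propto R$ by squares. Polarize the electrons in these squares, and put the exterior in its ground state. Place the holes in the lowest Dirichlet modes of the disk, multiplied by the sublattice sign $(-1)^x$. By Eq. (7), $\langle K+V\rangle$ is at most $t\lambda_n/r^2+\pi\beta Jr^2+o(\epsilon_0)$, with $\lambda_1=j_0^2$ and $\lambda_2=j_0^2+j_1^2$. Optimizing $r$,

$$E_n-E_0+4tn\le[2\sqrt{\lambda_n}+o(1)]\,\epsilon_0,\qquad n=1,2. \tag{8}$$

The lower bound takes three steps. The first is a quantitative form of Nagaoka's theorem, obtained with the path-comparison idea of Ref. [18]. Write a one-hole state as a family of spin vectors $\psi_x$, one for each hole position. With Nagaoka's signs, including the factor $(-1)^x$,

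$$\langle K_{xy}\rangle=t\,\|\psi_y-\Gamma_{yx}\psi_x\|^2, \tag{9}$$

where the unitary $\Gamma_{yx}$ carries the spin at $y$ to $x$. For a square $B$ with $n_B$ electrons and total spin $S_B$, define the spin deficit $d_B=n_B/2-S_B$. Let $K_B=\sum_{b\subset B}K_b$ and $h_B=\sum_{x\in B}h_x$. We claim that, for any $\ell\ge4$,

$$K_B\ge c\,t\,\ell^{-6}h_Bd_B,\qquad \sum_{b\subset B}s_b\le4d_B . \tag{10}$$

The second inequality holds because $k$ disjoint singlets force $d_B\ge k$, and the bonds of $B$ split into four families of disjoint bonds.

For the first, take distinct sites $x,i,j$ of $B$, with the hole at $x$. As in a sliding puzzle, the hole can advance a chosen spin by one site in a bounded number of hops, by walking around it. Bring the spin from $i$ to a corner of $B$. Avoiding that corner, bring the spin from $j$ next to it. Avoiding both, bring the hole into the corner plaquette. Then circle the plaquette once and retrace the earlier path.

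This closed path has $O(\ell)$ hops. Its effect is a cyclic permutation $\mathcal C$ of three spins, two of them at $i$ and $j$. The operator $\Pi=(1+\mathcal C+\mathcal C^{-1})/3$ projects the three on spin $3/2$, so $s_{ij}\le1-\Pi$. Equation (9) and the triangle inequality along the path give

$$\langle\psi_x|s_{ij}|\psi_x\rangle\le\tfrac13\|(1-\mathcal C)\psi_x\|^2\le C\ell^2\langle K_B\rangle/t .$$

Summing over $x,i,j$ and using $\sum_{i<j}s_{ij}=\frac12d_B(n_B/2+S_B+1)\ge n_Bd_B/4$ proves Eq. (10).

The second step fixes which squares are polarized, using the standard localization formula [19]. Let $\psi$ be a one-hole ground state of definite momentum, so that $\|\psi_x\|^2=1/N$. Multiply $\psi_x$ by a product of sines $\chi_x$ that vanishes on and outside the boundary of an $M\times M$ square $Q$, with $\sum_x\chi_x^2=N$. The energy rises by at most $(t/N)\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\le Ct/M^2$. The hole now occupies any given site with probability at most $C/M^2$.

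Tile $Q$ by squares $B$ and fix $0<\eta<1/16$. Let $\theta(d)$ be $0$ for $d\le\eta\ell^2$, be $\pi/2$ for $d\ge2\eta\ell^2$, and be linear in between. For each union $X$ of squares put

$$f_X=\prod_{B\subset X}\cos\theta(d_B)\prod_{B\subset Q\setminus X}\sin\theta(d_B).$$

These operators commute with one another and with the hole position, and $\sum_Xf_X^2=1$.

Only bonds leaving a square contribute to $\sum_Xf_XHf_X-H$, and there are at most $4M^2/\ell$ of them. A term on such a bond changes at most two deficits, each by at most one. Each of its at most nine components is multiplied by $\cos\Delta\theta\,\cos\Delta\theta'-1=O(\eta^{-2}\ell^{-4})$. A hopping term also requires the hole to be on the bond. The total error in the state $\chi\psi$ is thus at most $C\eta^{-2}\ell^{-5}(t+JM^2)$.

Both errors are $o(\epsilon_0)$. Hence for some $X$ the normalized state $\phi\propto f_X\chi\psi$ satisfies

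$$\langle K+V\rangle_\phi\le E_1-E_0+4t+o(\epsilon_0)\le C\epsilon_0 . \tag{11}$$

The third step bounds the energy of $\phi$ from below. In this state $d_B\le2\eta\ell^2$ inside $X$, and $d_B\ge\eta\ell^2$ in the rest of $Q$. Apply Eq. (7) to $Q$, Eq. (10) to the squares in $X$, and $E(B)\ge-\beta J\ell^2$ to the other squares. The result is

$$\langle V\rangle_\phi\ge(\beta-8\eta)J|X|-8JM^2/\ell . \tag{12}$$

The last term is $o(\epsilon_0)$, and so $|X|\le CR^2$. For $g_x=\|\phi_x\|$, Eqs. (9)–(11) give

$$t\sum_{\langle xy\rangle}(g_x-g_y)^2\le\langle K\rangle_\phi,\qquad\sum_{x\notin X}g_x^2\le\frac{C\ell^4}{\eta R^2}=O(R^{-1/5}).$$

Cut each plaquette along a diagonal and interpolate $g$ linearly on the triangles. The resulting function $\tilde g$ obeys $\int|\nabla\tilde g|^2=\sum_{\langle xy\rangle}(g_x-g_y)^2$. It differs from the piecewise constant extension of $g$ by $O(1/R)$ in $L^2$ norm.

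Let $w=\max(\tilde g-R^{-21/20},0)$. By Chebyshev's inequality, the set where $w>0$ has area at most $|X|+O(R^{19/10})$. Restricting to the unit cells of $X$ shows that $\|w\|_2\ge1-o(1)$. The Faber–Krahn inequality states that $\int|\nabla w|^2\ge\pi j_0^2\|w\|_2^2/\text{area}$, and therefore

$$\langle K\rangle_\phi\ge\frac{[1-o(1)]\,\pi j_0^2\,t}{|X|+o(R^2)} .$$

Add Eq. (12), minimize over $|X|$, and let $\eta\to0$ after $J/t\to0$. This gives $E_1-E_0+4t\ge[2j_0-o(1)]\epsilon_0$. Finally, Eqs. (4) and (8) give $\kappa\ge1/24-o(1)$, so $W_1=o(\epsilon_0)$ by Eq. (2). Together with Eq. (8), this proves Eqs. (5) and (6).

We next ask how much PES intensity these states carry. Let $\Omega$ be the ground state at half-filling, which is unique [20]. Without subtracting a chemical potential, define

$$A(\mathbf p,\omega)=\sum_m|\langle m|c_{\mathbf p\sigma}|\Omega\rangle|^2\,\delta(\omega-E_0+\mathcal E_m),$$

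where $|m\rangle$ are the one-hole eigenstates and $\mathcal E_m$ their energies. The total weight is $1/2$, and the band top is at $\omega_0=E_0-E_1\le4t$.

**(III)** *For all $J/t$, $L$, $\mathbf p$ and $\epsilon>0$,*

$$\int_{4t-\epsilon}^\infty A(\mathbf p,\omega)\,d\omega\le C\exp\left[-c\min\left(N,\frac{t}{\epsilon+\sqrt{Jt}}\right)\right]. \tag{13}$$

In the regime of (II), choose $\epsilon=5\epsilon_0$, a window that contains the band top at every momentum. Any quasiparticle pole in this window has

$$Z_{\mathbf p}\le Ce^{-c\sqrt{t/J}} .$$

The power laws of Ref. [7] therefore cannot describe the band top as $J/t\to0$. They may still describe a resonance at a depth of order $t$, where Eq. (13) places almost all of the weight.

The proof needs one property of $\Omega$. For any set $\mathcal M$ of $m$ disjoint bonds,

$$\Big\|\prod_{b\in\mathcal M}(1-s_b)\,\Omega\Big\|\le e^{-\gamma m},\qquad\gamma=1/112 . \tag{14}$$

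To see this, work in Marshall's basis [20], where $s_b$ has nonnegative matrix elements. The projector on the $S^z=0$ triplet of $b$ has elements of the same modulus. Substituting it for $s_b$ on $\mathcal M$ therefore cannot lower the ground-state energy. The three such projectors for orthogonal spin axes add up to $1-s_b$. Averaging over the axes gives, at half-filling,

$$H-E_0\ge\tfrac13J(m-4\mathcal N),\qquad\mathcal N=\sum_{b\in\mathcal M}s_b . \tag{15}$$

We now tilt the ground state exponentially, a device also used in Ref. [10]. Let $\Omega_\lambda=e^{-\lambda\mathcal N}\Omega$, and let $H^{(k)}$ be the part of $H$ that changes $\mathcal N$ by $k$. At most $6m$ bonds fail to commute with $\mathcal N$, and each changes it by at most two. Thus $|k|\le2$, and $\|H^{(k)}\|\le6mJ$ for $k\ne0$. Take the real part of the expectation of $e^{-\lambda\mathcal N}He^{\lambda\mathcal N}$ in its eigenvector $\Omega_\lambda$. For $0\le\lambda\le1/14$ this gives

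$$\langle H-E_0\rangle_\lambda=-\sum_k(\cosh k\lambda-1)\langle H^{(k)}\rangle_\lambda\le31\lambda^2mJ .$$

By Eq. (15), $-\partial_\lambda\ln\|\Omega_\lambda\|=\langle\mathcal N\rangle_\lambda\ge m/8$ in this interval. The left side of Eq. (14) is at most $\|\Omega_{1/14}\|$, so integration proves it.

Consider now $G(\tau)=\int e^{-\tau(4t-\omega)}A(\mathbf p,\omega)\,d\omega$. By translation invariance,

$$G(\tau)\le\sum_x\big\|\big(e^{-\tau(K+V)}c_{0\sigma}\Omega\big)_x\big\| .$$

Expanding in the hopping turns $e^{-\tau(K+V)}$ into an average $\mathbb E$ over a random walk of the hole, with rate $t$ to each neighbor. A walk contributes a time-ordered product of the unitaries $\Gamma$ and of factors $e^{-\tau'V}$ for the waiting times $\tau'$.

Tile the lattice by $2\times2$ cells, and let $\nu$ be the number of cells visited up to time $\tau$. Call a cell *marked* if the four jumps following the first entry occur before $\tau$ and form one of three tours inside the cell: clockwise, counterclockwise, or twice back and forth along the horizontal bond. The starting cell is entered at time zero. Group together the walks that differ only in the choice of tours. A group with $\mu$ marked cells has $3^\mu$ equally likely members, with the same jump times, visited cells and endpoint.

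For a given group, at most $12\nu$ bonds touch the visited cells. Write $V=V'-J\sum's_b$, where the sum runs over these bonds. Then $V'\ge0$, and $V'$ does not act on the visited cells. Expand in powers of $J\sum's_b$. Each term is a product of operators of norm at most one, and the terms with $k$ insertions have total weight at most $(12\nu J\tau)^k/k!$.

With $k$ insertions, at least $\mu-2k$ marked cells are touched by none of them. In such a cell the four jumps commute with all operators acting between them. The three tours act as $\mathcal C$, $\mathcal C^{-1}$ and $1$ on the three sites other than the entry site. Their average is exactly the spin-$3/2$ projector $\Pi$.

No earlier operator acts on these three sites, so $\Pi$ can be moved to the right until it reaches $\Omega$. Since $\Pi\le1-s_b$ for a bond among the three sites, Eq. (14) bounds the averaged term by $e^{-\gamma(\mu-2k)}$. Summing over $k$ and using $12e^{2\gamma}<13$,

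$$G(\tau)\le\mathbb E\,e^{13J\tau\nu-\gamma\mu}. \tag{16}$$

Only a random-walk estimate remains. Continue the walk indefinitely, and let $\zeta_i=1$ if entry into the $i$th new cell is followed by a tour, and $\zeta_i=0$ otherwise. Each $\zeta_i$ is decided by the time the next new cell is entered. By the strong Markov property the $\zeta_i$ are independent, with mean $3/256$. Also $\mu\ge\zeta_1+\dots+\zeta_{\nu-1}$. Define $a>0$ by $e^{-4a}=\mathbb E\,e^{-2\gamma\zeta_1}$. For $13J\tau\le a$, the Schwarz inequality applied to each event $\nu=k$ gives

$$G(\tau)\le e^{2a}\sum_{k\ge1}e^{-ak}\,\mathbb P(\nu=k)^{1/2}. \tag{17}$$

Small $\nu$ is unlikely, by an elementary version of the Donsker–Varadhan estimate [21]. At most $16^k$ connected sets of $k$ cells contain the starting cell. The transition probabilities of the walk over a time $\tau'$ are at most $C(1/t\tau'+1/N)$. For $k\le cN$, the walk therefore leaves any such set within a time $Ck/t$ with probability at least $1/2$. Hence

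$$\mathbb P(\nu\le k)\le16^k\,2^{-\lfloor t\tau/Ck\rfloor},$$

which is at most $2e^{-k}$ for $k=\lfloor c\min(\sqrt{t\tau},N)\rfloor$ with $c$ small. Splitting the sum in Eq. (17) at this value,

$$G(\tau)\le Ce^{-c_1\min(\sqrt{t\tau},N)}\qquad(13J\tau\le a)$$

with a constant $c_1>0$.

The integral in Eq. (13) is at most $e^{\epsilon\tau}G(\tau)$. Let $y$ be the minimum appearing there, and take $\tau=c_2^2y^2/t$ with $c_2=\min(1,c_1/2,\sqrt{a/13})$. Then $13J\tau\le a$ and $\epsilon\tau\le c_2^2y$, so the integral is at most $Ce^{-c_1c_2y/2}$. This proves (III).

Result (II) also holds for the Hubbard model, as $U/t\to\infty$ on lattices with $(U/t)^{3/10}\le L\le(U/t)^{7/10}$. Split $T=T_0+T_++T_-$ according to the change in $\mathcal D$, and use the translation-invariant generator $S=(T_+-T_-)/U+[T_++T_-,T_0]/U^2$ [22]. Taylor's formula gives

$$e^S(T+U\mathcal D)e^{-S}=U\mathcal D+T_0+[T_+,T_-]/U+O(Nt^3/U^2).$$

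The remainder is bounded in norm, since it involves only nested commutators of finite-range sums. It is $o(\epsilon_0)$ for these sizes.

The retained terms conserve $\mathcal D$. The commutator term equals the singlet exchange of singly occupied sites, plus local terms of size $J$ that require a nearby empty or doubly occupied site. For $n\le2$ the sector $\mathcal D=0$ is thus the t-J model up to $O(J)$. The other sectors lie above $E_0+U\mathcal D-Ct(n+2\mathcal D)$ and do not compete. Equations (5) and (6) follow, so holes bind in the purely repulsive model on these lattices.

We now move away from half-filling, in the infinite t-J lattice. The energy density $u(\delta)=\lim E_n/N$ is convex, and the Fermi level is $\omega_F=-u'(\delta^+)$. A ground state will mean a translation-invariant state with hole density $\delta$ and energy density $u(\delta)$. Such a state cannot lower its grand-canonical energy by a local operation [23], so its inverse photoemission (IPES) weight lies at $\omega\ge\omega_F$. Define

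$$\delta_*=\sqrt{\beta J/2\pi t},\qquad\delta_1=\delta+\sqrt{\delta^2+\delta_*^2}.$$

**(IV)** *For $\delta>0$ and $\delta_1\le\pi/4$,*

$$0\le4t-\omega_F\le4\pi t\delta_1,\qquad\langle K+V\rangle/N\le4\pi t\,\delta\,\delta_1 . \tag{18}$$

*The IPES spectrum, of total weight $2\delta$, has its centroid between $\omega_F$ and $4t$. As $\delta_1\to0$, any fixed neighborhood of $\mathbf p=(\pi,\pi)$ contains IPES weight at least $[1-o(1)]\delta$.*

Equation (1) gives $u(\delta)\ge-\beta J-4t\delta$, with equality at $\delta=0$. By convexity, $u'\ge-4t$. As in Ref. [13], compare with a fully polarized state. If its holes fill a disk around $(\pi,\pi)$, the inequality $2-2\cos k\le k^2$ gives $u(\delta_1)\le-4t\delta_1+2\pi t\delta_1^2$. Using convexity again,

$$u'(\delta^+)+4t\le\frac{\beta J+2\pi t\delta_1^2}{\delta_1-\delta}=4\pi t\delta_1 .$$

Together with $u(\delta)\le u(0)+\delta\,u'(\delta^+)$, this proves Eq. (18).

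The lower bound in Eq. (5) turns this into a test of the rigid band. Since $4\pi t\delta_*=2\sqrt2\,\epsilon_0$, for $J/t\to0$ we obtain

$$\omega_F-\omega_0\ge\left[2j_0-2\sqrt2\,\delta_1/\delta_*-o(1)\right]\epsilon_0 . \tag{19}$$

A rigid band is emptied from its top, which requires $\omega_F\le\omega_0$. Instead, the bracket is positive for all $0<\delta\le0.55\,\delta_*$ once $J/t$ is small. As $\delta/\delta_*\to0$, the Fermi level lies between $1.98\,\epsilon_0$ and $4.81\,\epsilon_0$ *above* the undoped band, whose width is only $O(J)$. This statement involves energies alone, so it cannot be evaded by using dressed hole operators [4,5].

Nor is the failure due to a loss of antiferromagnetism. By Eq. (18) the number of singlets per site is at least $\beta(1-2\delta\delta_1/\delta_*^2)$, which tends to its undoped value as $\delta/\delta_*\to0$. Every limiting state therefore minimizes the Heisenberg energy density. According to the preprints [9,10], which are used only for this remark, every such translation-invariant state has a Bragg weight at $(\pi,\pi)$ bounded below by a positive constant. The rigid band then fails even when AF correlations extend over arbitrarily many lattice spacings.

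It remains to prove the statements about IPES. The total weight $2\delta$ is the known sum rule $\sum_\sigma c_{x\sigma}c^\dagger_{x\sigma}=2h_x$ [24]. The first moment follows from

$$\sum_{x\sigma}c_{x\sigma}[H,c^\dagger_{x\sigma}]=-2T-\frac J2\sum_x\sum_{y\sim x}h_x(1-h_y)\le8tn ,$$

where $y\sim x$ denotes neighbors. The centroid is thus at most $4t$.

For the momentum distribution, fix a square $B$ of any side $\ell\ge4$, and let $C_\ell$ denote constants depending only on $\ell$. The operator $K_B$ has no null vector with two or more holes in $B$. Indeed, the norm of its amplitude would be unchanged by hole moves, and would vanish when two holes are adjacent. With one hole, Eqs. (9) and (10) show that the null vectors form the Nagaoka multiplet, with maximal spin and uniform amplitude.

By Eq. (18), all other states of $B$ that contain holes have total probability at most $C_\ell\delta\delta_1$. The multiplet then has probability at least $\ell^2\delta(1-C_\ell\delta_1)$ and at most $\ell^2\delta$.

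Let $a_\sigma=\ell^{-2}\sum_{x\in B}(-1)^xc^\dagger_{x\sigma}$. The spin scalar $\sum_\sigma a^\dagger_\sigma a_\sigma$ vanishes when $B$ has no holes. Its expectation in the multiplet is at least $\ell^{-2}$, as the all-up member shows. Bounding cross terms by the Schwarz inequality,

$$\sum_\sigma\langle a^\dagger_\sigma a_\sigma\rangle\ge\delta\,(1-C_\ell\sqrt{\delta_1}).$$

The left side is the IPES weight integrated against a form factor. This factor never exceeds one, and is at most $C/(\ell k)^2$ at distance $k$ from $(\pi,\pi)$. Momenta beyond that distance contribute at most $C\delta/(\ell k)^2$. Taking $\delta_1\to0$ and then $\ell\to\infty$ completes the proof of (IV). Free-electron-like IPES intensity near $(\pi,\pi)$ was noticed in Ref. [4]. At strong coupling and low doping, at least half of the IPES weight is found there.

In conclusion, the top of the valence band disperses by at most $O(J+\delta t)$ in both models, at every size and coupling, while neighboring spins remain AF correlated. In the t-J model at small $J/t$ it lies $2j_0\sqrt{\pi\beta Jt}$ below the free band edge and carries exponentially small weight. Holes bind, and light doping places the Fermi level inside the undoped gap. Robust AF correlations therefore guarantee a narrow band, but they guarantee neither an intense peak at its top nor rigidity under doping.

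Several questions remain open. Result (I) concerns the edge of the spectrum, and does not decide whether that edge is a pole. Macroscopic phase separation is not proved. For the Hubbard model only (I) has been established on arbitrarily large lattices at fixed $U$. Finally, the constants are not optimized, and the strong-coupling statements do not contradict the data of Ref. [4] at $J/t=0.4$. Numerical work places the onset of the bubble regime near $J/t\approx0.02$–$0.03$ [12].

---

[1] B. O. Wells et al., Phys. Rev. Lett. **74**, 964 (1995).

[2] A. Damascelli, Z. Hussain and Z.-X. Shen, Rev. Mod. Phys. **75**, 473 (2003); A. Ino et al., Phys. Rev. B **62**, 4137 (2000).

[3] M. Lebrat et al., Nature **629**, 317 (2024); M. L. Prichard et al., Nature **629**, 323 (2024). These experiments use triangular lattices.

[4] A. Moreo, S. Haas, A. Sandvik and E. Dagotto, Phys. Rev. B **51**, 12045 (1995).

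[5] Y. Ohta and R. Eder, arXiv:cond-mat/9411010; R. Eder and Y. Ohta, Phys. Rev. B **50**, 10043 (1994).

[6] M. Brunner, F. F. Assaad and A. Muramatsu, Phys. Rev. B **62**, 15480 (2000); A. S. Mishchenko, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **64**, 033101 (2001); A. V. Syromyatnikov, arXiv:2606.14374; M. Callsen et al., arXiv:2604.14039.

[7] C. L. Kane, P. A. Lee and N. Read, Phys. Rev. B **39**, 6880 (1989); G. Martínez and P. Horsch, Phys. Rev. B **44**, 317 (1991); E. Dagotto, Rev. Mod. Phys. **66**, 763 (1994).

[8] D. N. Sheng, Y. C. Chen and Z. Y. Weng, Phys. Rev. Lett. **77**, 5102 (1996).

[9] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527; see Corollary 1.3 for the Bragg weight.

[11] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[12] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001). For recent simulations at $J=0$ see Y. Xiao and Y. Wan, arXiv:2610.23013.

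[13] P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990). The scale $\delta_*$ is the hole density of their ferromagnetic trial phase.

[14] M. M. Maśka et al., arXiv:1204.3824; L. Vidmar and J. Bonča, arXiv:1311.5283.

[15] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970); Q. F. Zhong and S. Sorella, arXiv:cond-mat/9501064.

[16] A. W. Sandvik, arXiv:2601.20189.

[17] R. P. Feynman, Phys. Rev. **94**, 262 (1954); L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[18] P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).

[19] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[20] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[21] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).

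[22] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[23] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.7.

[24] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967); H. Eskes, M. B. J. Meinders and G. A. Sawatzky, Phys. Rev. Lett. **67**, 1035 (1991).
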